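\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dd}{\mathrm d}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BO}{B\mathrm O}
\newcommand{\BSO}{B\mathrm{SO}}
\newcommand{\BSpin}{B\mathrm{Spin}}

\begin{document}

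\title[Long collars in dimension four]{Long collars and positive scalar curvature in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemannian $4$-manifold of positive scalar curvature with orientable boundary, and suppose that $\scal\geq\sigma>0$ on a collar of $\partial X$ of width greater than $\pi\sqrt{3/\sigma}$.
We prove that the interior of $X\#k(S^2\times S^2)$ has a complete metric of uniformly positive scalar curvature for some $k$, provided that the torsion of $\pi_1(\partial X)$ dies in $\pi_1(X)$.
No spin assumption is made.
As a first application, we prove Gromov's collar width conjecture for all punctured closed $4$-manifolds up to stabilization, and without stabilization for those with $b^+\geq2$ and a nonzero Seiberg--Witten invariant.
As a second application, we determine, up to stabilization, which compact simply connected $4$-manifolds have a complete metric of uniformly positive scalar curvature on their interior.
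\end{abstract}

\maketitle

\section{Introduction and main results}

A lower bound on scalar curvature restricts how long the ends of a manifold can be, once some topological obstruction is present.
Cecchini~\cite{Cec20} proved several inequalities of this kind on spin manifolds, with obstructions coming from index theory.
Gromov's conjectures ask for more: \emph{whatever} prevents the existence of a complete metric of positive scalar curvature should also bound the length of a neck.
To prove such a statement, one has to build a complete metric out of a single long neck.
In this paper we do so in dimension four, up to connected sums with $S^2\times S^2$.

\subsection{Gromov's collar conjecture}
The following is \cite[Conjecture~D$'$, 11.12]{Gro18}, in the form considered in \cite{Cec20}.

\begin{conjecture}\label{C:collar}
Let $Y$ be a closed manifold which, after removal of a point, has no complete metric of positive scalar curvature.
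Let $X$ be the complement of an open ball in $Y$.
There is a constant $c$ such that, for every metric on $X$ with $\scal\geq\sigma>0$, every geodesic collar of $\partial X$ has width at most $c/\sqrt\sigma$.
\end{conjecture}

Theorems~B and~C of \cite{Cec20} prove the conjecture when $Y$ is spin and its Rosenberg index differs from the index of the Dirac operator twisted by the trivial $C^*\pi_1(Y)$-bundle.
This condition never holds when $Y$ is simply connected.
Related estimates involving mean curvature are in~\cite{CZ24}.

For Gromov's companion conjecture on bands, R\"ade~\cite{Rad23} and Cecchini, R\"ade and Zeidler~\cite{CRZ23} combined $\mu$-bubbles with surgery to treat arbitrary obstructions in dimensions six and seven.
That method extends a metric across a cobordism by surgeries of codimension at least three, and it is not available for $4$-manifolds.
In dimension four, Chodosh, M\'aximo and Mukherjee~\cite{CMM24} used $\mu$-bubbles, Perelman's classification and gauge theory to find \emph{obstructions} to complete metrics of uniformly positive scalar curvature.
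Our main theorem goes in the opposite direction.

\subsection{Stable existence results}
Let $X$ be a compact connected smooth $4$-manifold with nonempty boundary.
A \emph{collar} is a submanifold $C\cong\partial X\times[0,1]$ of $X$ in which $\partial_+C=\partial X\times\{1\}$ is the boundary of $X$.
We write $\partial_-C$ for the other end.
Given a metric, $\width(C)$ is the distance in $C$ between $\partial_-C$ and $\partial_+C$.
Geodesic collars are a special case.

\begin{definition}
We say that $X$ \emph{has a long collar} if there are a metric on $X$ with $\scal>0$, a collar $C$ and a constant $\sigma>0$ such that
\begin{equation}\label{E:long}
 \scal\geq\sigma\ \text{ on }C\qquad\text{and}\qquad\width(C)>\pi\sqrt{3/\sigma}.
\end{equation}
\end{definition}

The number $\pi\sqrt{3/\sigma}$ is the band width constant $2\pi\sqrt{(n-1)/(n\sigma)}$ for $n=4$.
A \emph{stabilization} of $X$ is an interior connected sum $X\#k(S^2\times S^2)$ with $k\geq0$.
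We use the following condition.
\begin{enumerate}[label=(T)]
\item $\partial X$ is orientable and, for each component $M$ of $\partial X$, every element of finite order in $\pi_1(M)$ becomes trivial in $\pi_1(X)$.
\end{enumerate}
For orientable $\partial X$, this holds whenever $\pi_1(X)$ is torsion-free or $\partial X$ is a union of spheres.

\begin{thmx}\label{T:main}
Suppose that $X$ satisfies \textup{(T)} and has a long collar.
Then some stabilization of $X$ carries a metric of positive scalar curvature which is a product near the boundary.
\end{thmx}

The manifold $X$ need not be spin or orientable.
For punctured manifolds there is no hypothesis on the topology at all.

\begin{corx}\label{C:stable}
Let $Y$ be a closed connected $4$-manifold and let $X$ be the complement of an open ball in $Y$.
If $X$ has a long collar, then some stabilization of $Y$ has a metric of positive scalar curvature.
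In particular, if no stabilization of $Y$ has a complete metric of positive scalar curvature after removal of a point, then the estimate of Conjecture~\ref{C:collar} holds for $Y$ with $c=\pi\sqrt3$.
\end{corx}

\begin{remark}
The first conclusion concerns the \emph{closed} manifold, and this is a low-dimensional phenomenon.
In dimensions $4m\geq8$, Carr's plumbings~\cite{Car88} give closed spin manifolds with nonzero $\hat A$-genus which have complete metrics of uniformly positive scalar curvature after removal of a point.
\end{remark}

In Section~\ref{S:fillings} we show that every closed spin $3$-manifold $M$ of positive scalar curvature bounds a compact spin $4$-manifold $N$ with a metric of positive scalar curvature that is a product near the boundary.
The integer
\[
 w(M)\coloneqq\sign(N)
\]
depends only on the spin manifold $M$.
For example, $w(S^3)=0$.

\begin{thmx}\label{T:classification}
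Suppose that $X$ satisfies \textup{(T)}. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some stabilization of $X$ has a long collar.
\item Some stabilization of $X$ has a metric of positive scalar curvature which is a product near the boundary.
\item The interior of some stabilization of $X$ has a complete metric of uniformly positive scalar curvature.
\end{enumerate}
If $X$ is simply connected, they are also equivalent to the following.
\begin{enumerate}[label=\textup{(\alph*)},resume]
\item $\partial X$ has a metric of positive scalar curvature, and either $X$ is not spin or $\sign(X)=w(\partial X)$.
\end{enumerate}
\end{thmx}

\subsection{Estimates without stabilization}
The same constructions give collar estimates on $X$ itself.
They do not use Condition~(T).

\begin{thmx}\label{T:obstructions}
Let $X$ be oriented and suppose that one of the following holds.
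\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial X$ has no metric of positive scalar curvature.
\item $X$ is spin, $\partial X$ has a metric of positive scalar curvature, and $\sign(X)\neq w(\partial X)$.
\item $b^+(X)>0$, and $X$ embeds, preserving orientation, in a closed oriented $4$-manifold with $b^+\geq2$ and a nonzero Seiberg--Witten invariant.
\end{enumerate}
Then, for every metric on $X$ with $\scal\geq\sigma>0$, every collar has width at most $\pi\sqrt{3/\sigma}$.
\end{thmx}

Case~(i) is the known band inequality for three-dimensional cross sections, and we include it for completeness.
Case~(iii) is close in spirit to~\cite{CMM24}.
It gives the estimate of Conjecture~\ref{C:collar} for all closed symplectic $4$-manifolds with $b^+\geq2$, including the simply connected ones.
It also shows that (d) does not imply (a), (b) or (c) with $k=0$: take a punctured $K3\#\overline{\CP}{}^2$.

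\begin{remark}
These results fall short of the full conjectures.
We do not prove Conjecture~\ref{C:collar} for a $4$-manifold with vanishing Seiberg--Witten invariants that acquires positive scalar curvature only after stabilization.
We do not claim that $\pi\sqrt3$ is the best constant.
Nor do we remove the spin assumption from the long neck principle for area decreasing maps \cite[Theorem~A]{Cec20}.
The corresponding form of Llarull's theorem is stated as open in~\cite{WWXZ26}, where the distance decreasing case is proved.
\end{remark}

The proof of Theorem~\ref{T:main} cuts the collar along a $\mu$-bubble $\Sigma$.
We have no control on the part of the collar outside $\Sigma$, so we discard it and replace it by explicit fillings of $\Sigma$ and of $\partial X$.
The stable diffeomorphism type could then change through the signatures of the fillings.
An orbifold version of Furuta's inequality shows that these signatures cancel.

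The paper is organized as follows.
In Section~\ref{S:cut} we cut a long collar.
In Section~\ref{S:fillings} we construct spin fillings of positive scalar curvature.
In Section~\ref{S:signature} we compute their signatures.
The theorems are proved in Section~\ref{S:proofs}.

\section{Cutting a long collar}\label{S:cut}

In this section we find, inside a manifold with a long collar, a submanifold of positive scalar curvature with product boundary.
Subsection~\ref{SS:prelim} lists the facts that we use throughout.
Subsection~\ref{SS:bubble} constructs the submanifold, and Subsection~\ref{SS:product} constructs the metric.

\subsection{Positive manifolds}\label{SS:prelim}
Call a compact $4$-manifold, or a compact $4$-orbifold with isolated interior singular points, \emph{positive} if it has a metric with $\scal>0$ which is a product near the boundary.
The boundary may be empty.
\begin{enumerate}[label=(P\arabic*)]
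\item\label{P:class} A closed connected orientable $3$-manifold has a metric with $\scal>0$ if and only if it is a connected sum of spherical space forms and copies of $S^1\times S^2$.
If it is not such a sum, it has an aspherical summand.
This follows from Perelman's work; see \cite{MT07,KL08}.
\item\label{P:glue} The space of metrics with $\scal>0$ on a closed orientable $3$-manifold is empty or contractible (Bamler and Kleiner \cite{BK19}).
Since isotopic metrics are concordant \cite{GL80}, gluing positive manifolds along any diffeomorphism of orientable boundary components gives a positive manifold.
\item\label{P:surgery} Interior connected sums, surgeries on interior circles and boundary connected sums preserve positivity \cite{GL80,Gaj87,Car88}.
The construction of \cite{GL80} at a point is equivariant under the isotropy group.
Hence removing a small cone around an isolated singular point also preserves positivity.
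\end{enumerate}
We write $\Delta=\operatorname{div}\operatorname{grad}$.
Mean curvature is the divergence of the outward unit normal.

\subsection{A $\mu$-bubble and two inequalities}\label{SS:bubble}
Let $X$ have orientable boundary and a long collar $C$, and let $X_0\cong X$ be the closure of $X\setminus C$.
For a compact Riemannian $4$-manifold $Z$, put
\[
 E_Z(u)\coloneqq\int_Z\bigl(6|\dd u|^2+\scal u^2\bigr)+2\int_{\partial Z}Hu^2 .
\]

\begin{lemma}\label{L:bubble}
There is a compact connected $4$-dimensional submanifold $Z$ of the interior of $X$, containing $X_0$ in its interior, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The operator $-2\Delta+\scal$ of the induced metric on $\Sigma\coloneqq\partial Z$ is positive.
\item There is $\epsilon>0$ such that $E_Z(u)\geq\epsilon\int_Zu^2$ for all $u\in C^\infty(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
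Set $\ell_0=\frac\pi2\sqrt{3/\sigma}$ and fix $\theta<1$ with $\theta\width(C)>2\ell_0$.
For each $\ell<\ell_0$, smoothing the distance function gives $\rho\colon C\to[-\ell,\ell]$ with $\rho=\pm\ell$ on $\partial_\pm C$ and $|\dd\rho|\leq\theta$.
The function
\[
 h=-\tfrac12\sqrt{3\sigma}\,\tan\bigl(\sqrt{\sigma/3}\,\rho\bigr)
\]
satisfies
\begin{equation}\label{E:h}
 \sigma+\tfrac43h^2-2|\dd h|\geq(1-\theta)\sigma .
\end{equation}
Choose $\ell$ so close to $\ell_0$ that $h>|H|$ on $\partial_-C$ and $h<-|H|$ on $\partial_+C$.

Consider Caccioppoli sets $\Omega\subset C$ which contain a neighborhood of $\partial_-C$ and avoid a neighborhood of $\partial_+C$.
By our choice of $\ell$, the functional
\[
 \mathcal H^3(\partial^*\Omega\cap\operatorname{int}C)-\int_\Omega h
\]
has a minimizer $\Omega$ with smooth boundary; see \cite[Section~5]{Gro23} and \cite[Section~4]{Rad23}.
We take $\Omega$ closed.
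For the moment let $Z=X_0\cup\Omega$ and $\Sigma=\partial Z$.
The first variation gives $H=h$ on $\Sigma$.
The second variation, the Gauss equation and $|A|^2\geq h^2/3$ give
\[
 \int_\Sigma\bigl(2|\dd u|^2+\scal_\Sigma u^2\bigr)
 \geq\int_\Sigma\bigl(\scal+|A|^2+h^2+2\partial_\nu h\bigr)u^2
 \geq(1-\theta)\sigma\int_\Sigma u^2 .
\]
This proves (1).

The mean curvature of $\Sigma$ may be negative, so (2) needs the minimizing property.
Let $\psi\geq0$ be Lipschitz on $C$ and zero near $\partial_-C$.
Comparing $\Omega$ with $\Omega\cap\{\psi\leq t\}$ gives, for almost every $t>0$,
\[
 \mathcal H^3(\Sigma\cap\{\psi>t\})\leq\mathcal H^3(\Omega\cap\{\psi=t\})+\int_{\Omega\cap\{\psi>t\}}h .
\]
Integrating in $t$, we obtain $\int_\Sigma\psi\leq\int_\Omega(|\dd\psi|+h\psi)$.
Take $\psi=h_-u^2$ with $h_-=\max(-h,0)$, and put $\Omega_-=\Omega\cap\{h<0\}$. Then
\[
 2\int_\Sigma Hu^2\geq-2\int_{\Omega_-}\bigl(|\dd h|u^2+2|h||u||\dd u|-h^2u^2\bigr).
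\]
It follows that
\begin{multline*}
 E_Z(u)\geq\int_{Z\setminus\Omega_-}\scal u^2\\
 +\int_{\Omega_-}\Bigl(6\bigl(|\dd u|-\tfrac13|hu|\bigr)^2+\bigl(\sigma+\tfrac43h^2-2|\dd h|\bigr)u^2\Bigr).
\end{multline*}
Now (2) follows from \eqref{E:h} and the positivity of $\scal$ on $X$.
Finally, replace $Z$ by its component containing $X_0$.
Both inequalities persist.
\end{proof}

\subsection{Making the boundary a product}\label{SS:product}
The next argument uses the collar technique of \cite{MS15,LM23}.

\begin{proposition}\label{P:Z}
The manifold $Z$ of Lemma~\ref{L:bubble} is positive.
\end{proposition}

\begin{proof}
Let $\gamma$ be the induced metric on $\Sigma$.
By Lemma~\ref{L:bubble}(1), there is a function $\phi$ with $\scal_\gamma-2\Delta\phi-2|\dd\phi|^2>0$, namely the logarithm of a first eigenfunction on each component.
For $0\leq s\leq\frac12$, set $\gamma_s=e^{2s\phi}\gamma$ and $v_s=e^{(1-2s)\phi}$.
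The conformal change formulas in dimension three give
\[
 \scal_{\gamma_s}-2\frac{\Delta_{\gamma_s}v_s}{v_s}
 =e^{-2s\phi}\bigl(\scal_\gamma-2\Delta\phi-(2-6s+6s^2)|\dd\phi|^2\bigr)>0 .
\]
Thus $-2\Delta+\scal$ is uniformly positive along the path.
Since $v_{1/2}=1$, the metric $\gamma_{1/2}$ has positive scalar curvature.

Let $s\colon[0,\infty)\to[0,\frac12]$ be smooth, zero near $0$ and equal to $\frac12$ on $[1,\infty)$.
Equip $U=\Sigma\times[0,\infty)$ with the metric $\dd t^2+\gamma_{s(t/T)}$.
Its boundary is totally geodesic, and its scalar curvature differs from that of the slices by $O(T^{-2})$.
For large $T$, the quadratic form $\int_U(6|\dd u|^2+\scal u^2)$ is therefore bounded below by a positive multiple of $\int_Uu^2$.
Let $E$ be the sum of this form and $E_Z$, defined on $H^1(Z\cup_\Sigma U)$.
By Lemma~\ref{L:bubble}(2) and the trace inequality, $E$ is coercive.

Write $L=-6\Delta+\scal$ on each of the two pieces.
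Choose a positive function $f$, smooth on each piece and equal to $\scal$ for large $t$.
Choose a smooth function $\chi$ which is zero on $Z\cup(\Sigma\times[0,T])$ and equal to one for large $t$.
Then $f-L\chi$ has compact support.
Solve $E(v,\cdot)=\int(f-L\chi)\,\cdot$ for $v\in H^1$, and set $u=\chi+v$.
By elliptic regularity for transmission problems, $u$ is continuous and smooth up to $\Sigma$ from both sides, with
\begin{equation}\label{E:transmission}
 Lu=f,\qquad 3(\partial_{\nu_Z}u+\partial_{\nu_U}u)+Hu=0\ \text{ on }\Sigma .
\end{equation}
Here $\nu_Z$ and $\nu_U$ are the outward normals of the two pieces.
On the end, $v\in H^1$ solves $Lv=0$, so $u\to1$ in $C^2$.
Testing with the negative part of $u$ shows that $u\geq0$.
The strong maximum principle, the Hopf lemma and \eqref{E:transmission} then give $u>0$.

Multiply the metric by $u^2$.
The scalar curvature becomes $u^{-3}f>0$ on both pieces.
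By \eqref{E:transmission}, the two outward mean curvatures of $\Sigma$ add up to zero.
Far out on $U$ we can interpolate between $u$ and $1$ while keeping the scalar curvature positive.
Finally, two metrics of positive scalar curvature with the same boundary metric and nonnegative sum of mean curvatures can be joined to a smooth such metric, by a change supported near the seam \cite{BH23}.
Truncating the end gives the required metric on a manifold diffeomorphic to $Z$.
\end{proof}

For a component $M$ of $\partial X_0$, let $C_M\cong M\times[0,1]$ be the adjacent component of $C$, and set
\begin{equation}\label{E:W}
 W_M\coloneqq Z\cap C_M,\qquad\Sigma_M\coloneqq\Sigma\cap C_M .
\end{equation}
Then $W_M$ is a connected cobordism from $M$ to $\Sigma_M$.
Its intersection form vanishes, because that of $M\times[0,1]$ does.

\begin{corollary}\label{C:boundary}
$\partial X$ has a metric of positive scalar curvature.
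\end{corollary}

\begin{proof}
The projection $\Sigma_M\to M$ has degree one, so it has nonzero degree on some component $\Sigma'$.
By \ref{P:class}, $\pi_1(\Sigma')$ is a free product of finite groups and copies of $\ZZ$.
Hence $H_3(\pi_1(\Sigma');\QQ)=0$, and $\Sigma'$ has no map of nonzero degree to an aspherical $3$-manifold.
So $M$ has no aspherical summand, and \ref{P:class} applies.
\end{proof}

\section{Spin fillings of positive scalar curvature}\label{S:fillings}

This section is devoted to the following statement.
The point is that the filling is spin and induces a prescribed spin structure on the boundary.

\begin{proposition}\label{P:fill}
Let $M$ be a closed connected spin $3$-manifold with a metric of positive scalar curvature.
There is a connected positive spin $4$-manifold $N(M)$ with spin boundary $M$ such that every homomorphism from $\pi_1(M)$ to a torsion-free group extends to $\pi_1(N(M))$.
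\end{proposition}

For disconnected $M$, we let $N(M)$ be the disjoint union of the fillings of the components.

\subsection{Filling the fibers of a circle action}
A spin structure on a torus $T^2$ determines a function $q\colon H_1(T^2;\ZZ/2)\to\ZZ/2$ with
\begin{equation}\label{E:q}
 q(x+y)=q(x)+q(y)+x\cdot y .
\end{equation}
It vanishes on a simple closed curve exactly when the induced spin structure on the curve is the bounding one \cite{Joh80}.
If the torus bounds a solid torus in a spin $3$-manifold, then $q$ vanishes on the meridian.

Now let the circle act effectively and without fixed points on a closed connected spin $3$-manifold $M$.
Over a small disc of regular orbits, $M$ is a product of the disc and the circle.
We say that \emph{the regular orbit bounds} if the spin structure on this circle factor is the bounding one.
This does not depend on the disc.
Equivalently, $q$ vanishes on the orbit in any invariant torus consisting of regular orbits.

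\begin{lemma}\label{L:disc}
Suppose that the regular orbit bounds, and that the orbifold $M/S^1$ is orientable and has a metric of positive curvature.
Let $a_1,\dots,a_r$ be the orders of its cone points.
Then there is a connected positive spin cobordism from $M$ to a disjoint union of lens spaces of orders $a_1,\dots,a_r$.
\end{lemma}

\begin{proof}
The disc bundle $D=(M\times D^2)/S^1$ is an orbifold with boundary $M$.
Its singular points lie on the zero section, one over each cone point.
The $i$-th one is isolated, and its link is a lens space of order $a_i$.

Choose a rotationally symmetric metric of nonnegative curvature on $D^2$ which is a product near the boundary, and scale its lengths by $\delta$.
Together with a connection and the metric on $M/S^1$, it determines a submersion metric on $D$.
This metric is a product near $M$.
By O'Neill's formulas, its scalar curvature is the sum of those of the base and the fiber, up to an error $O(\delta^2)$.
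So $D$ is positive.
By \ref{P:surgery}, it remains positive after removing cones around the singular points.

The spin structure of $M$ gives one on the complement of the zero section.
It extends across the regular part of the zero section, because the meridian of that surface is the regular orbit.
\end{proof}

\subsection{Proof of Proposition~\ref{P:fill}}
Call a spin $3$-manifold \emph{fillable} if it is the spin boundary of a positive spin $4$-manifold.
This property is unchanged by reversing the orientation.
The sphere is filled by $D^4$.
Both spin structures on $S^1\times S^2$ are filled by $S^1\times D^3$.

We next treat lens spaces, with arbitrary spin structure, by induction on the order $p\geq2$.
The induction is a geometric form of the even continued fraction expansion.
Write the lens space as the union of two solid tori, with its standard $T^2$-action.
The meridians $m_1,m_2\in H_1(T^2;\ZZ)$ satisfy $|m_1\cdot m_2|=p$ and $q(m_1)=q(m_2)=0$.
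Choose $a_0$ with $m_1\cdot a_0=1$, and put $a_k=a_0+km_1$.
The integers $a_k\cdot m_2$ are prime to $p$ and form an arithmetic progression with difference $\pm p$.
Thus $0<|a_k\cdot m_2|<p$ for two consecutive values of $k$.
By \eqref{E:q}, $q(a_{k+1})=q(a_k)+1$.
So one of these two classes, say $a$, has $q(a)=0$.

The circle subgroup of $T^2$ in the class $a$ acts with bounding regular orbit.
The quotient is a $2$-sphere with at most one cone point, of order $|a\cdot m_2|<p$.
Such an orbifold has a rotationally symmetric metric of positive curvature.
Lemma~\ref{L:disc}, the induction hypothesis and \ref{P:glue} show that the lens space is fillable.

Now consider $S^3/\Gamma$ with $\Gamma$ not cyclic.
Up to orientation, we may assume that $\Gamma\subset\mathrm U(2)$; see \cite[\S4]{Sco83}.
The image $\bar\Gamma$ of $\Gamma$ in $\mathrm{PU}(2)=\mathrm{SO}(3)$ is not cyclic, since otherwise $\Gamma$ would be abelian and hence cyclic.
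The Hopf action induces an effective circle action on $S^3/\Gamma$ with quotient $S^2/\bar\Gamma$.
This orbifold has constant positive curvature and a cone point of order two.
On the boundary of an invariant tubular neighborhood of the corresponding orbit, the regular orbit has class $2l+bm$.
Here $m$ is the meridian, $l$ is a longitude and $b$ is odd.
This class equals $m$ modulo two.
So the regular orbit bounds for \emph{every} spin structure on $S^3/\Gamma$.
By Lemma~\ref{L:disc} and the case of lens spaces, $S^3/\Gamma$ is fillable.

The fillings just constructed are connected.
We make the fillings of spherical space forms simply connected by spin surgeries on interior circles.
For general $M$, use \ref{P:class} and let $N(M)$ be the boundary connected sum of these fillings and of copies of $S^1\times D^3$.
It is positive by \ref{P:surgery}.
The map $\pi_1(M)\to\pi_1(N(M))$ is onto, and its kernel is normally generated by the finite free factors.
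This gives the extension property.\qed

\section{A signature formula}\label{S:signature}

In this section we show that the invariant $w$ does not change across the cobordisms~\eqref{E:W}.

Let $N$ and $N'$ be two positive spin fillings of $M$.
By \ref{P:glue}, the closed spin manifold $N\cup-N'$ has positive scalar curvature.
Its signature is zero by the Lichnerowicz theorem.
By Novikov additivity, $w(M)=\sign(N)$ is well defined.
It is additive under disjoint unions and satisfies $w(-M)=-w(M)$.

We use the following special case of the orbifold $10/8$-inequality.

\begin{theorem}[Fukumoto--Furuta \cite{FF00}]\label{T:FF}
On a closed connected spin $4$-orbifold with $b_1=b_2=0$, the Dirac operator has index zero.
\end{theorem}

The use of this theorem to compare spin manifolds with a common spherical boundary goes back to \cite{FF00,Ue01}.
Positive orbifold handlebodies were used as caps in \cite{BLM23}.

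\begin{proposition}\label{P:signature}
Let $W$ be a compact connected spin $4$-manifold whose intersection form vanishes.
If $\partial W$ has a metric of positive scalar curvature, then $w(\partial W)=0$.
\end{proposition}

\begin{proof}
By \ref{P:class}, each component of $\partial W$ bounds a boundary connected sum of orbifolds $D^4/\Gamma$ and copies of $S^1\times D^3$.
Let $\mathcal O$ be the disjoint union of these sums.
It is positive, and $H^2(\mathcal O;\QQ)=0$.
A spin structure on $S^3/\Gamma$ is a lift of $\Gamma$ to $\mathrm{Spin}(4)$, so it extends to $D^4/\Gamma$.
Hence $\mathcal O$ is a spin orbifold with spin boundary $\partial W$.
Put $N=N(\partial W)$.
By \ref{P:glue}, we can choose metrics on $W$, $N$ and $\mathcal O$ which are products near the boundary and induce the same metric there, with positive scalar curvature on $N$ and $\mathcal O$.

Kawasaki's theorem \cite{Kaw81} expresses the index of the Dirac operator on a closed spin orbifold as the integral of the $\hat A$-form plus local terms at the singular points.
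Denote this expression by $I$.
It makes sense for the three pieces, is additive under gluing, and changes sign with the orientation.
The orbifold $N\cup-\mathcal O$ has positive scalar curvature.
The Lichnerowicz formula therefore gives
\begin{equation}\label{E:IN}
 I(N)=I(\mathcal O).
\end{equation}

Let $\widehat W=W\cup-\mathcal O$.
By excision and rational duality,
\[
 H_2(\widehat W,W;\QQ)\cong H^2(\mathcal O;\QQ)=0 .
\]
Thus $H_2(W;\QQ)$ maps onto $H_2(\widehat W;\QQ)$.
The intersection form of $\widehat W$ is then both zero and nondegenerate, so $b_2(\widehat W)=0$.

Perform spin surgeries on circles in the regular part of $\widehat W$ that represent a basis of $H_1(\widehat W;\QQ)$.
Each surgery lowers $b_1$ by one and raises the Euler characteristic by two, so it preserves $b_2=0$.
It also preserves $I$, because $S^1\times D^3$ and $D^2\times S^2$ glue to $S^4$.
Theorem~\ref{T:FF} now gives $I(W)=I(\mathcal O)$.

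Together with \eqref{E:IN}, this shows that the closed manifold $W\cup-N$ has zero $\hat A$-genus, and hence zero signature.
So $\sign(N)=\sign(W)=0$.
\end{proof}

A spin structure on $M$ extends over $C_M$ and restricts to $W_M$, with $\partial W_M=\Sigma_M\sqcup-M$.
By Propositions~\ref{P:Z} and~\ref{P:signature} and Corollary~\ref{C:boundary},
\begin{equation}\label{E:w}
 w(\Sigma_M)=w(M)
\end{equation}
for every spin structure on $M$.

\section{Proofs of the main results}\label{S:proofs}

We first recall the stable classification of $4$-manifolds, and then prove the theorems in order.

\subsection{Stable diffeomorphism}
The \emph{normal $1$-type} of a compact connected $4$-manifold $X$ is a fibration $B\to\BO$ through which the stable normal Gauss map factors by a $2$-connected map $X\to B$, and whose fiber has no homotopy in degrees $\geq2$.
We have $\pi_1(B)=\pi_1(X)$.
The universal cover of $B$ is $\BSpin$ if the universal cover of $X$ is spin, and $\BSO$ otherwise.

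\begin{theorem}[Kreck {\cite[Theorem~2]{Kre99}}]\label{T:Kreck}
Let $X$ and $X'$ be compact connected $4$-manifolds with the same boundary and with $2$-connected normal $B$-structures that agree on the boundary.
If they are $B$-bordant relative to the boundary, then a stabilization of $X$ is diffeomorphic to a stabilization of $X'$.
\end{theorem}

Kreck states this for manifolds of equal Euler characteristic.
The bordism forces the Euler characteristics to have the same parity, so they can be made equal by stabilizing one side.

\subsection{Proof of Theorem~\ref{T:main}}
Let $Z=X_0\cup\bigsqcup_MW_M$ be as in Section~\ref{S:cut}.
Let $X_0\to B$ be the normal $1$-type, and put $G=\pi_1(X_0)$.

\emph{The structure on the boundary.}
Fix a component $M$ of $\partial X_0$.
By Corollary~\ref{C:boundary} and \ref{P:class}, the quotient of $\pi_1(M)$ by the normal closure of its torsion is a free group $F$.
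Let $K$ be a finite connected graph with fundamental group $F$, and let $u\colon M\to K$ induce the quotient map.
By Condition~(T), the map $M\to BG$ factors through $u$ up to homotopy.
Hence the $B$-structure of $M$ lifts to the homotopy pullback $B_K=B\times_{BG}K$.

The space $B_K$ fibers over $K$, with fiber $\BSpin$ or $\BSO$.
The class $w_1$ vanishes on $B_K$, because $\pi_1(M)$ maps onto $\pi_1(B_K)=F$ and $M$ is orientable.
If the fiber is $\BSO$, it follows that $B_K\simeq\BSO\times K$ over $\BO$.
If the fiber is $\BSpin$, then $H^2(B_K;\ZZ/2)=0$ by the Serre spectral sequence, and $B_K\simeq\BSpin\times K$ over $\BO$.
Every oriented $3$-manifold is spin.
In both cases we therefore obtain a spin structure on $M$ and a map
\begin{equation}\label{E:theta}
 \BSpin\times K\longrightarrow B
\end{equation}
over $\BO$, which sends this spin structure together with $u$ to the given $B$-structure of $M$.

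\emph{Replacing the collar.}
Extend the spin structure and the map $u$ to $W_M$ through the projection $C_M\to M$.
Consider the interior connected sum
\[
 T_M\coloneqq\bigl(W_M\cup_{\Sigma_M}-N(\Sigma_M)\bigr)\,\#\,N(M).
\]
This is a spin cobordism from $M$ to $M$.
Since $F$ is torsion-free and $K$ is aspherical, Proposition~\ref{P:fill} shows that the map to $K$ extends over $T_M$ and equals $u$ on both ends.
By \eqref{E:w},
\[
 \sign(T_M)=0-w(\Sigma_M)+w(M)=0 .
\]
Since $\Omega_3^{\mathrm{Spin}}=0$ and $K$ is a graph, $\Omega_4^{\mathrm{Spin}}(K)\cong\Omega_4^{\mathrm{Spin}}\cong\ZZ$, and this group is detected by the signature.
Thus $T_M$ is spin bordant over $K$ to $M\times[0,1]$, relative to the boundary.
Applying \eqref{E:theta} for each $M$, we conclude that
\[
 X'\coloneqq X_0\cup\bigsqcup_MT_M
\]
is $B$-bordant to $X$ relative to the boundary.

The manifold $X'$ is the connected sum of the closed manifold $Z\cup-N(\Sigma)$ with the manifolds $N(M)$.
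By Proposition~\ref{P:Z}, \ref{P:glue} and \ref{P:surgery}, it is positive.

\emph{Surgery.}
Since $X_0\subset X'$, the map $X'\to B$ is onto on $\pi_1$ and on $\pi_2$.
Its kernel on $\pi_1$ is normally generated by finitely many elements, because $G$ is finitely presented.
We kill them by $B$-surgeries on interior circles, as in \cite[Proposition~4]{Kre99}.
The group $\pi_2(B)$ is $0$ or $\ZZ/2$, and the circles can be chosen disjoint from a sphere that generates it.
The resulting map $X''\to B$ is therefore $2$-connected.
The manifold $X''$ is $B$-bordant to $X$ relative to the boundary, and it is positive by \ref{P:surgery}.
Every stabilization of $X''$ is positive as well.
Theorem~\ref{T:Kreck} completes the proof.\qed

\subsection{Proof of Corollary~\ref{C:stable}}
Condition~(T) holds because $\partial X=S^3$.
By Theorem~\ref{T:main}, some $X\#k(S^2\times S^2)$ is positive.
Gluing in the positive manifold $D^4$ and using \ref{P:glue}, we obtain a metric of positive scalar curvature on $Y\#k(S^2\times S^2)$.
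Attaching a half-cylinder instead gives a complete such metric on the complement of a point.\qed

\subsection{Proof of Theorem~\ref{T:obstructions}}
Suppose that $X$ has a long collar.
Corollary~\ref{C:boundary} excludes (i).

If $X$ is spin, then $Z\cup-N(\Sigma)$ is a closed spin manifold of positive scalar curvature.
Using \eqref{E:w}, we obtain
\begin{equation}\label{E:sign}
 0=\sign(Z)-w(\Sigma)=\sign(X)-w(\partial X).
\end{equation}
This excludes (ii).

Finally, $b^+(Z)\geq b^+(X)$ because $Z$ contains $X_0$.
So (iii) is excluded by Proposition~\ref{P:Z} and the next lemma, which is a variant of the usual neck stretching argument.\qed

\begin{lemma}
Let $Y$ be a closed connected oriented $4$-manifold with $b^+(Y)\geq2$.
Suppose that $Y$ contains a compact connected positive $4$-manifold $Z$ with $b^+(Z)>0$.
Then all Seiberg--Witten invariants of $Y$ vanish.
\end{lemma}

\begin{proof}
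Let $\Sigma=\partial Z$.
Extend the metric of $Z$ to $Y$ so that it is a product near $\Sigma$.
Let $Y_T$ be obtained by inserting $\Sigma\times[0,2T]$ along $\Sigma$, and put $Z_T=Z\cup(\Sigma\times[0,T])$.

By \cite[Section~4]{APS75}, there is a nonzero self-dual harmonic $L^2$-form $\omega$ on $Z\cup(\Sigma\times[0,\infty))$.
It decays exponentially on the end, where $\omega=\dd\beta$ with $\beta$ exponentially decaying.
Cutting off $\beta$ on $\Sigma\times[T-1,T]$ gives closed forms $\omega_T$ supported in $Z_T$, with $\|\omega_T-\omega\|_{L^2}\to0$.
They represent a class $\alpha\in H^2(Y;\mathbb R)$ which does not depend on $T$.

Suppose that a spin$^c$ structure with first Chern class $c$ has a nonzero invariant.
Choose a self-dual form $\eta$ supported in the interior of $Z$, as small as we like, with
\begin{equation}\label{E:eta}
 \int\eta\wedge\omega\neq2\pi\,c\cdot\alpha .
\end{equation}
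For every $T$, there is a solution on $Y_T$ of the perturbed equations
\[
 D_A\psi=0,\qquad iF_A^+=\eta+\mu(\psi),
\]
where $\mu$ is the usual quadratic term; see \cite{KM07}.
The Weitzenb\"ock formula gives
\[
 \Delta|\psi|^2\geq\bigl(\tfrac12\scal-a|\eta|\bigr)|\psi|^2+b|\psi|^4
\]
with universal constants $a,b>0$.
Thus $|\psi|$ is bounded independently of $T$.
For small $\eta$, there is also $\kappa>0$ such that $\Delta|\psi|^2\geq\kappa^2|\psi|^2$ on $Z_{2T}$.
Extend the coordinate $t$ of the neck by zero on $Z$.
Comparison with the supersolution $\cosh(\kappa t)$ gives
\[
 |\psi|^2\leq C\,\frac{\cosh(\kappa t)}{\cosh(2\kappa T)}\qquad\text{on }Z_{2T}.
\]
Hence $\mu(\psi)$ is bounded in $L^2(Y_T)$, and its norm in $L^2(Z_T)$ tends to zero.
It follows that $\|F_A\|_{L^2}^2=2\|F_A^+\|_{L^2}^2-4\pi^2c^2$ is bounded.
Since $\omega$ is self-dual,
\[
 2\pi\,c\cdot\alpha=\int iF_A\wedge\omega_T=\int_{Z_T}iF_A^+\wedge\omega+o(1)=\int\eta\wedge\omega+o(1).
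\]
This contradicts \eqref{E:eta}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:classification}}
Condition~(T) is preserved by stabilization, so Theorem~\ref{T:main} gives (a)$\Rightarrow$(b).
Attaching half-cylinders gives (b)$\Rightarrow$(c).
For (c)$\Rightarrow$(a), identify the ends of the interior with $\partial X\times[0,\infty)$.
By completeness, the width of $\partial X\times[0,T]$ tends to infinity with $T$.
Truncating at a large $T$ therefore gives a long collar.

Now let $X$ be simply connected.
Stabilization changes neither the boundary, nor the signature, nor the existence of a spin structure.
Hence (a)$\Rightarrow$(d) follows from Corollary~\ref{C:boundary} and \eqref{E:sign}.

Conversely, assume (d).
Give $\partial X$ the induced spin structure if $X$ is spin, and any spin structure otherwise.
Take the interior connected sum of the components of $N(\partial X)$, and make it simply connected by spin surgeries on circles.
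The result $N$ is a positive spin filling of $\partial X$, so it has signature $w(\partial X)$.

If $X$ is spin, then $X\cup-N$ has zero signature and is spin null-bordant.
We apply Theorem~\ref{T:Kreck} with $B=\BSpin$.
If $X$ is not spin, choose $r,s\geq1$ so that the positive manifold $N\#r\,\CP^2\#s\,\overline{\CP}{}^2$ has the signature of $X$.
We apply Theorem~\ref{T:Kreck} to this manifold with $B=\BSO$.
In both cases some stabilization of $X$ is positive, which is (b).\qed

\end{document}
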